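\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\begin{center}
{\bf On Baxter Q-operators for Non-Abelian Toda Chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\normalsize
We construct two basic $Q$-operators for the periodic non-abelian Toda chain, whose coordinates are $m\times m$ matrices. They are given by explicit convergent series, depend antisymmetrically on $m$ spectral parameters and obey a Baxter equation of order $2m$ in each of them. We prove that they commute and that their wronskians give all fused $gl(2m)$ transfer matrices. The case $m=1$ consists of the operators and relations found by Pronko. For the chain on positive definite matrices we also derive a necessary quantization condition, which extends that of Pasquier and Gaudin.
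\end{abstract}

\section{Introduction}

Baxter's $Q$-operator \cite{Baxter} turns the spectral problem of an integrable chain into a difference equation in one variable. For the periodic Toda chain Pasquier and Gaudin \cite{PG} found it as an integral operator. The difference equation has order two, so one expects two basic operators tied by a wronskian relation, as in the field theory of \cite{BLZ}. Pronko \cite{Pronko} constructed this pair as formal oscillator traces and expressed the transfer matrices of all spins through it.

For the ordinary Toda chain the corresponding scalar solutions are Gutzwiller's determinants \cite{Gutz}. The quantization condition is known to be necessary and sufficient \cite{KL,An}, and it has been reformulated through an integral equation and through opers \cite{KT,BRT}. Other chains with a $2\times2$ Lax operator are treated in \cite{KP,BKP,BDK}. In higher rank, $Q$-operators are known for spin chains with finite-dimensional or highest weight quantum spaces \cite{DM,BFLMS,FLMS,FH,FKT}.

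Here we solve the problem of \cite{Pronko} for the non-abelian Toda chain, which was quantized by Korepin \cite{Korepin}. Its Lax operator has size $2m\times2m$ and its quantum space has no highest weight vector, so the constructions just listed do not cover it. The closest work is O'Connell's \cite{OC}, where the matrix version of the Pasquier--Gaudin kernel is used for the quadratic Hamiltonian of the open chain. We know of no earlier Baxter equation or wronskian relation for $Q$-operators of the closed chain with $m>1$.

We multiply that kernel by a character of the holonomy around the chain. The resulting kernel satisfies a Baxter equation in each component of the highest weight (section 2). It produces two basic operators, which converge for every coupling (section 3), commute (section 4) and satisfy a wronskian relation for every Young diagram (section 5). On positive definite matrices the same kernel gives a quantization condition (section 6).

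Several ideas are borrowed. Quantum Bloch solutions for $m=1$ appear in \cite{Pronko}. For spin chains, auxiliary spaces which carry a representation of a smaller general linear algebra were introduced in \cite{BFLMS}. The passage from a quantum linear problem to a scalar Baxter equation is the theme of \cite{CT}, and Koszul complexes were used for identities between quantum minors in \cite{HL}.

Let $t_0=1,t_1(x),\dots,t_{2m}(x)$ be the transfer matrices in the exterior powers of $\C^{2m}$, and let $e_i$ denote unit vectors. For a function of several spectral parameters $l=(l_1,l_2,\dots)$, the Baxter equation will mean the system
\begin{equation}\label{B}
\sum_{a=0}^{2m}(-1)^a\,t_a(l_i+1)\,Q(l+ae_i)=0\qquad\text{for every }i .
\end{equation}

\section{Non-Abelian Toda Chain}

Let $X_1,\dots,X_N\in G=GL(m,\C)$, where $m,N\ge1$ and site indices are taken modulo $N$. The Hamiltonian is
\begin{equation}
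H=\sum_{k=1}^N\Big(-\tfrac12\tr D_k^2+\kappa\tr X_{k+1}X_k^{-1}\Big),\qquad
(D_k)_{ab}=\sum_c (X_k)_{ac}\frac{\partial}{\partial (X_k)_{bc}} .
\end{equation}
We take the Lax operator and the monodromy in the form
\begin{equation}\label{L}
L_k(x)=\begin{pmatrix}x-D_k&\kappa X_k\\ X_k^{-1}&0\end{pmatrix},\qquad T(x)=L_N(x)\cdots L_1(x).
\end{equation}
At one site
\begin{gather*}
[D_{ab},D_{cd}]=\delta_{bc}D_{ad}-\delta_{ad}D_{cb},\\
[D_{ab},X_{cd}]=\delta_{bc}X_{ad},\qquad [D_{ab},(X^{-1})_{cd}]=-\delta_{ad}(X^{-1})_{cb}.
\end{gather*}
These relations say that $L_k$, and hence $T$, satisfies
\begin{equation}\label{RTT}
R_{12}(x-y)T^1(x)T^2(y)=T^2(y)T^1(x)R_{12}(x-y),\qquad R_{12}(x)=x+P_{12},
\end{equation}
where $P_{12}$ is the permutation. The standard fusion argument, which uses only (\ref{RTT}) (see \cite{Molev}), shows that
\begin{multline}\label{Ta}
T^{(a)}(x)\,e_{j_1}\wedge\dots\wedge e_{j_a}\\
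=\sum_{i_1,\dots,i_a} e_{i_1}\wedge\dots\wedge e_{i_a}\,
T_{i_1j_1}(x)\,T_{i_2j_2}(x+1)\cdots T_{i_aj_a}(x+a-1)
\end{multline}
is well defined on $\Lambda^a\C^{2m}$. It also shows that $T^{(a)}=L_N^{(a)}\cdots L_1^{(a)}$ and that the traces $t_a(x)=\tr T^{(a)}(x)$ form a commutative family.

The $t_a$ are invariant under simultaneous left or right translations of all $X_k$, in particular under a common rescaling. The coefficient of $x^{N-1}$ in $t_1$ is $-P$, where $P=\sum_k\tr D_k$ measures the degree of homogeneity. For $N\ge2$ the next coefficient is $H$ plus the Casimir operator $\frac12\tr(\sum_kD_k)^2$. We read three more properties from the minors of (\ref{L}):
\begin{equation}\label{tprop}
\begin{gathered}
t_a(x)=\tbinom ma x^{Na}+\text{lower powers of }x,\\
\kappa^{N(a-m)}\text{ divides }t_a\ \text{ for }a\ge m,\qquad t_{2m}=(-\kappa)^{mN}.
\end{gathered}
\end{equation}
The second holds because a minor of size $a$ uses at least $a-m$ of the last $m$ columns.

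The components of $l$ will always differ by integers. Thus $l=x+n$, where $n\in\Z^m$ and $x\in\C$ is added to every component. For a matrix $h$ with eigenvalues $\omega_j$ put
\[
s_l(h)=\frac{\det(\omega_j^{l_i})}{\det(\omega_j^{m-i})}=(\det h)^x s_n(h),\qquad
\deg l=\sum_il_i-\frac{m(m-1)}2 .
\]
This function is antisymmetric in $l$ and homogeneous of degree $\deg l$ in $h$. If $\rho=(m-1,\dots,1,0)$ and $\lambda$ is a partition, then $s_{\lambda+\rho}$ is the irreducible character with highest weight $\lambda$. Our kernel is
\begin{equation}\label{K}
\begin{gathered}
K_l(X,Y)=E\,s_l(h),\qquad h=X_1Y_1^{-1}X_2Y_2^{-1}\cdots X_NY_N^{-1},\\
E=\exp\sum_k\tr\big(Y_kX_k^{-1}+\kappa X_{k+1}Y_k^{-1}\big).
\end{gathered}
\end{equation}

\medskip
{\it Statement 1.} For every fixed $Y\in G^N$ the function $K_l(X,Y)$ satisfies (\ref{B}), with $t_a$ acting on $X$.

\medskip
{\it Proof.} By antisymmetry we may take $i=1$. We begin with $l=\lambda+\rho$, where $\lambda$ is a partition. Let $W_\lambda$ be the space of polynomials $w(z)$ in an $m\times m$ matrix $z$ such that $w(zb)=b_{11}^{\lambda_1}\cdots b_{mm}^{\lambda_m}w(z)$ for upper triangular $b$. This is the Borel--Weil model of an irreducible representation of $G$. The $X$-dependent operator
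\[
(M_\lambda w)(z)=E\,w(hz)
\]
on $W_\lambda$ has trace $K_{\lambda+\rho}$.

We first solve the quantum linear problem. Put $\zeta_k=X_kY_k^{-1}\cdots X_NY_N^{-1}z$ for $k\le N$ and $\zeta_{N+1}=z$, and let $\xi_k$ be the first column of $\zeta_k$. For $w\in W_\lambda$ and $x=\lambda_1+m$ we claim that
\begin{equation}\label{Bloch}
L_k(x)\psi_k=\psi_{k+1},\qquad
\psi_k=E\,w(hz)\begin{pmatrix}\xi_k\\ Y_{k-1}^{-1}\xi_k\end{pmatrix}.
\end{equation}
Indeed, $w(hz)=w'(\zeta_k)$, where $w'\in W_\lambda$ does not depend on $X_k$. On functions of $\zeta=\zeta_k$ the operator $(D_k)_{ab}$ acts as $\sum_c\zeta_{ac}\,\partial/\partial\zeta_{bc}$. The definition of $W_\lambda$ gives $\sum_b\zeta_{b1}\,\partial w'/\partial\zeta_{bc}=\lambda_1\delta_{c1}w'$, and therefore
\[
\sum_b(D_k)_{ab}\,(\zeta_{b1}w')=(m+\lambda_1)\,\zeta_{a1}w' .
\]
Also $D_kE=(\kappa X_kY_{k-1}^{-1}-Y_kX_k^{-1})E$. Hence the upper half of $L_k(x)\psi_k$ is $Ew(hz)$ times $Y_kX_k^{-1}\xi_k=\xi_{k+1}$. The lower half is $Ew(hz)$ times $X_k^{-1}\xi_k=Y_k^{-1}\xi_{k+1}$. This proves (\ref{Bloch}).

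Let $\xi$ be the first column of $z$, and let $\eta_1,\dots,\eta_{2m}$ be the components of $(\xi,Y_N^{-1}\xi)$. They do not depend on $X$, and multiplication by $\eta_j$ maps $W_\lambda$ to $W_{\lambda+e_1}$. The equality $T(x)\psi_1=\psi_{N+1}$ reads
\begin{equation}\label{TM}
\sum_jT_{ij}(\lambda_1+m)\,M_{\lambda+e_1}(\eta_jw)=\eta_i\,M_\lambda w .
\end{equation}

Now consider the complex
\[
C^a=\Lambda^a\C^{2m}\otimes W_{\lambda+ae_1},\qquad
\partial_\eta(\alpha\otimes w)=\sum_j(\alpha\wedge e_j)\otimes\eta_jw,\qquad 0\le a\le2m .
\]
Apply the differential operators in $T^{(a)}(\lambda_1+m)$ to the matrix function $M_{\lambda+ae_1}$ and evaluate at a point $X$. This gives an endomorphism $A_a$ of $C^a$ with trace $t_a(l_1+1)K_{l+ae_1}$. By (\ref{Ta}), the last factor of $T^{(a+1)}(\lambda_1+m)$ has the argument $\lambda_1+a+m$. So (\ref{TM}), with $\lambda+ae_1$ in place of $\lambda$, gives $A_{a+1}\partial_\eta=\partial_\eta A_a$.

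For fixed $\lambda_2,\dots,\lambda_m$ and large $\lambda_1$ the complex is exact. To see this, note that the products of $W_\lambda$ with the components of $\xi$ span a nonzero invariant subspace of $W_{\lambda+e_1}$, hence all of it. So $\bigoplus_{\lambda_1}W_\lambda$ is a finitely generated graded module over $\C[\xi]$. Our complexes are graded pieces of its Koszul complex with respect to $\eta_1,\dots,\eta_{2m}$. The Koszul cohomology is finitely generated and is annihilated by all $\eta_j$, which include the components of $\xi$. It is therefore finite-dimensional and vanishes in high degree. The alternating sum of the traces of an endomorphism of an exact complex is zero, which gives (\ref{B}) for these $l$.

It remains to remove the restriction on $l$. At a point where $h$ has distinct eigenvalues, the left side of (\ref{B}) has the form
\[
\sum_{\sigma\in S_m}p_\sigma(l)\prod_i\omega_{\sigma(i)}^{\,l_i}
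\]
with polynomials $p_\sigma$. An exponential polynomial in $l_1$ which vanishes at all large integers vanishes at all integers. So the sum vanishes at $l=\lambda+\rho$ for every partition $\lambda$. Partitions form a free semigroup generating $\Z^m$, and the $m!$ exponentials are distinct characters of it. Hence all $p_\sigma$ are zero. The remaining points $(X,Y)$ are covered by continuity. $\square$

\section{Basic $Q$-operators for Non-Abelian Toda Chain}

Fix Floquet exponents $\delta\in\C^N$ and a degree $d\in\Z$. Let $\cF$ be the space of functions
\[
f=\prod_k(\det X_k)^{\delta_k}\,\varphi(X),
\]
where $\varphi$ is holomorphic on $G^N$ and $\varphi(cX)=c^d\varphi(X)$. We give it the topology of locally uniform convergence of $\varphi$. The operators $t_a(x)$ preserve $\cF$. They also preserve the dense subspace $\cR$ where $\varphi$ is a polynomial in the entries of $X_k^{\pm1}$.

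The Peter--Weyl components $\varphi_\nu$ of a holomorphic function on $G^N$ are labelled by integers $\nu_{k1}\ge\dots\ge\nu_{km}$, $k=1,\dots,N$. The degree of $\varphi_\nu$ is $\sum\nu_{ki}$. Put $\mu_{ki}=\delta_k+\nu_{ki}$, and let $\gamma^\pm(x)$ multiply the component $\nu$, in any degree, by
\begin{equation}\label{gamma}
\gamma^+(x)=\prod_{k,i}\frac1{\Gamma(x-\mu_{ki}+i)},\qquad
\gamma^-(x)=\prod_{k,i}\frac1{\Gamma(\mu_{ki}-x+m+1-i)} .
\end{equation}
We shall need two holonomies and two sums over links:
\begin{align*}
h_+&=X_1Y_1^{-1}\cdots X_NY_N^{-1},& v_+&=\sum_k\tr X_{k+1}Y_k^{-1},\\
h_-&=Y_1^{-1}X_1\cdots Y_N^{-1}X_N,& v_-&=\sum_k\tr Y_{k+1}X_k^{-1}.
\end{align*}
The basic operators are
\begin{equation}\label{Q}
\big(Q^\pm(x+n)f\big)(X)=\sum_{r=0}^\infty\frac{\kappa^r}{r!}
\Big[\gamma^\pm(x)\big(v_\pm^{\,r}\,s_n(h_\pm)f(Y)\big)\Big]_{Y=X},
\end{equation}
where $\gamma^\pm(x)$ acts on the variables $Y$. The right side does not change under $x\to x-1$, $n\to n+1$, since this lowers every $\nu_{ki}$ by one. So it depends only on $l=x+n$, and it is antisymmetric in $l$.

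For $m=1$, $\kappa=1$ these are the two traces of \cite{Pronko}, taken at spectral parameter $ix$, up to scalar factors depending on $x$ and $\delta$. The poles of the second trace are contained in its scalar factor.

\medskip
{\it Statement 2.} The series (\ref{Q}) define continuous operators on $\cF$, entire in $x$ and $\kappa$. They satisfy
\begin{equation}\label{Bpm}
\begin{aligned}
&\sum_{a=0}^{2m}(-1)^a\,t_a(l_i+1)\,Q^+(l+ae_i)=0,\\
&\sum_{a=0}^{2m}(-1)^a\kappa^{N(m-a)}\,t_a(l_i+1)\,Q^-(l+ae_i)=0 .
\end{aligned}
\end{equation}

\medskip
By (\ref{tprop}) the coefficients of both equations are polynomial in $\kappa$. For $\kappa\ne0$ the second one says that $\kappa^{-N\deg l}Q^-(l)$ solves (\ref{B}).

\medskip
{\it Proof.} Let $|\varphi|_R$ be the maximum of $|\varphi|$ on the set $\|X_k^{\pm1}\|\le R$, and put $\|\nu\|=\sum|\nu_{ki}|$. We use the Cauchy inequality
\begin{equation}\label{Cauchy}
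|\varphi_\nu|_R\le(\dim\nu)^3\,(R/R')^{\|\nu\|}\,|\varphi|_{R'},\qquad 1\le R\le R' .
\end{equation}
To obtain it, write $\varphi_\nu(X)=\dim\nu\,\tr(\pi_\nu(X)A)$, where $\pi_\nu$ is the irreducible representation of $G^N$. Then $\pi_\nu(Z)A$ is the mean of $\varphi(UZ)\pi_\nu(U^{-1})$ over $U\in U(m)^N$. Take $Z=Z_0U'$, with $U'$ unitary and $Z_0$ diagonal with entries $(R')^{\operatorname{sign}\nu_{ki}}$. Pair with the highest weight vector and average the square over $U'$. This gives $\|A\|\le(\dim\nu)^{1/2}(R')^{-\|\nu\|}|\varphi|_{R'}$. Since $\|\pi_\nu(X)\|\le R^{\|\nu\|}$, we get (\ref{Cauchy}).

Let $x$ be bounded, and let $C$ denote constants independent of $r$ and $\nu$. In the $r$-th term of (\ref{Q}) the components in $Y$ satisfy
\begin{equation}\label{degree}
\sum\nu_{ki}=d\mp r-N\deg n .
\end{equation}
So (\ref{gamma}) is a product of $mN$ factors $1/\Gamma(c+j)$ with bounded $c$ and integers $j=\mp\nu_{ki}$, whose sum is $r+\text{const}$. Such a factor is at most $C^{1+|j|}/j!$ for $j\ge0$, and at most $C^{1+|j|}|j|!$ for $j<0$. Let $j_+$ and $-j_-$ be the sums of the positive and of the negative $j$. Since $j_+=j_-+r+\text{const}$, the product is bounded by
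\[
C^{1+\|\nu\|}\,j_-!/j_+!\ \le\ C_1^{1+\|\nu\|}/r! ,\qquad C_1\ge1 .
\]
Take $R'=2C_1R$ in (\ref{Cauchy}) and sum over $\nu$, using that $\dim\nu$ grows polynomially. The seminorm $|\cdot|_R$ of the $r$-th term is then at most $C_R^{\,r+1}|\kappa|^r|\varphi|_{R'}/r!^2$. This proves the first assertion. It also shows that polynomial identities between our operators need only be checked on $\cR$, order by order in $\kappa$.

Suppose next that $x$ and $\delta_k$ are integers. Give $U(m)$ the Haar measure of total mass $1/\prod_{j<m}j!$. The classical character expansion
\[
e^{\tr U}=\sum_\lambda\dim\lambda\,\prod_{i=1}^m\frac{(m-i)!}{(\lambda_i+m-i)!}\;s_{\lambda+\rho}(U)
\]
and Schur orthogonality show that at one site $\gamma^+(x)$ and $\gamma^-(x)$ are the integral operators over $Y\in U(m)$ with kernels
\[
e^{\tr YX^{-1}}\det(XY^{-1})^x\qquad\text{and}\qquad e^{\tr XY^{-1}}\det(XY^{-1})^x .
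\]
Comparing with (\ref{K}), we find for $\kappa\ne0$
\begin{equation}\label{int}
\begin{aligned}
Q^+(l)f(X)&=\int_{U(m)^N}K_l(X,Y)\,f(Y)\,dY,\\
Q^-(l)f(X)&=\kappa^{N\deg l}\int_{U(m)^N}K_l\big(X,(\kappa Y_2,\dots,\kappa Y_N,\kappa Y_1)\big)\,f(Y)\,dY .
\end{aligned}
\end{equation}
So in this case (\ref{Bpm}) follows from Statement 1.

For general $x,\delta$ fix a polynomial $\varphi$ and take one coefficient in $\kappa$ of (\ref{Bpm}) applied to $f$. Divide it by $\prod(\det X_k)^{\delta_k}$ and by the value of (\ref{gamma}) at $\nu=0$. The result is a rational function of $(x,\delta)$ with values in a finite-dimensional space. It vanishes at all integer points where the numbers $\pm(x-\delta_k)$ are large and positive, so it is zero. $\square$

\medskip
For one site, Weyl's integration formula evaluates (\ref{int}), and the result extends to all $x,\delta$ in the same way. At $\kappa=1$, on the component with $p_j=\mu_{1j}+m-j$, we obtain determinants of modified Bessel functions:
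\[
Q^\pm(l)=\frac{\det\big(I_{\pm(l_i-p_j)}(2)\big)}{\prod_{i<j}(p_i-p_j)} .
\]

\section{Commutation Relations}

In \cite{Pronko} commutativity is derived from intertwiners for each pair of auxiliary spaces. We shall derive it from the fact that a solution of (\ref{Bpm}) is fixed by its behaviour at large $x$.

In this section and the next, $O(1/x)$ stands for a formal series in $\kappa$ of the following kind. Each of its coefficients is a rational function of $x$, takes values in a finite-dimensional subspace of $\cR$, and vanishes at infinity. Such a series is zero if it is periodic in $x$. Introduce the scalars
\[
g_+(x,n)=\frac{x^{\,d-N\deg n}}{\prod_{k,i}\Gamma(x-\delta_k+i)},\qquad
g_-(x,n)=\frac{(-x)^{N\deg n-d}}{\prod_{k,i}\Gamma(\delta_k-x+m+1-i)} .
\]
The ratio of (\ref{gamma}) to its value at $\nu=0$ is rational in $x$, with leading term $(\pm x)^{\pm\sum\nu_{ki}}$. By (\ref{degree}), the $r$-th term of (\ref{Q}) divided by $g_\pm$ is of order $x^{-r}$. Since $h_\pm=1$ at $Y=X$, we get for $f\in\cR$
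\begin{equation}\label{asym}
Q^\pm(x+n)f=g_\pm(x,n)\,\big(s_n(1)f+O(1/x)\big).
\end{equation}

\medskip
{\it Lemma.} Let $C(l)$ be a series in $\kappa$ with coefficients in $\cR$, antisymmetric in $l$ and entire in $x$. Suppose that it satisfies the equation (\ref{Bpm}) for $Q^\pm$, and that $C(x+n)=g_\pm(x,n)\,O(1/x)$ for all $n$. Then $C=0$.

\medskip
{\it Proof.} Suppose not. Let $C_0$ be the lowest nonzero coefficient in $\kappa$, and put $c(x)=C_0(x+\rho)$. Write $t_a^0$ for $t_a$ at $\kappa=0$. For the upper sign, (\ref{tprop}) gives
\begin{equation}\label{B0}
\sum_{a=0}^{m}(-1)^a\,t^0_a(l_i+1)\,C_0(l+ae_i)=0 .
\end{equation}
As $t_0=1$, this expresses the value at $l_i$ through the next $m$ values. By iteration all arguments can be moved into one window $\{x,\dots,x+m-1\}$. So, by antisymmetry, it suffices to prove that $c=0$.

Take $l=x-1+\rho$ and $i=m$ in (\ref{B0}). Only $a=0$ and $a=m$ survive, and
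\begin{equation}\label{first}
c(x-1)=t_m^0(x)\,c(x).
\end{equation}
The operator $\gamma^+(x)$ is the value of $Q^+(x+\rho)$ at $\kappa=0$, so it satisfies (\ref{first}) too. It is invertible on $\cR$ for generic $x$. Thus $\gamma^+(x)^{-1}c(x)$ is periodic and is $O(1/x)$, and hence it is zero.

For the lower sign only the terms with $m\le a\le2m$ remain at $\kappa=0$, and the last coefficient is $(-1)^{mN}$. The arguments can now be moved downwards into a window of length $m$. Equation (\ref{first}) is replaced by $c(x+1)=(-1)^{mN}t_m^0(x-m+1)c(x)$, and we conclude in the same way with $\gamma^-$. $\square$

\medskip
{\it Statement 3.} The operators $t_a(y)$, $Q^+(l)$ and $Q^-(l')$, for all values of their arguments, form a commutative family on $\cF$. Each of $Q=Q^\pm$ satisfies the Pl\"ucker relations
\begin{equation}\label{Pl}
\sum_{j=0}^m(-1)^j\,Q(l_j,k_2,\dots,k_m)\,Q(l_0,\dots,\widehat{l_j},\dots,l_m)=0 ,
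\end{equation}
where all arguments differ by integers and the hat marks an omitted one.

\medskip
{\it Proof.} Let $B$ be a series in $\kappa$ with coefficients in $\operatorname{End}\cR$ which commutes with all $t_a$. For $f\in\cR$ the function $C(l)=[B,Q^\pm(l)]f$ satisfies (\ref{Bpm}). The leading term of (\ref{asym}) is scalar and cancels in the commutator, so $C=0$ by the Lemma. We apply this first to $B=t_b(y)$. After that we may apply it to $B=Q^+(l')$ and $B=Q^-(l')$.

The left side of (\ref{Pl}) is antisymmetric in the $m+1$ variables $l_0,\dots,l_m$. By commutativity it satisfies (\ref{Bpm}) in each of them. In its lowest coefficient in $\kappa$ we move all these variables into a window of length $m$, as in the Lemma. Two of them then coincide, so this coefficient vanishes. $\square$

\section{Wronskian-type Functional Relations}

Equation (\ref{B}) has order $2m$. By (\ref{Pl}), each basic operator behaves as a determinant of $m$ solutions. So the two together should give the full wronskian by the Laplace expansion.

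Let $\lambda$ now be a partition with at most $2m$ parts, and $\lambda'$ its transpose. We define the fused transfer matrix for the representation $\lambda$ of $gl(2m)$ by the usual determinant \cite{BR,KLWZ}:
\begin{equation}\label{BR}
t^\lambda(x)=\det\big(t_{\lambda'_i-i+j}(x-j+1)\big)_{i,j=1}^{\lambda_1},
\end{equation}
with $t_a=0$ outside $0\le a\le2m$ and $t^\emptyset=1$. By the reflection formula for the gamma function, the following operator is a scalar on $\cF$:
\[
\Theta(x)=\gamma^-(x+m)\,\gamma^+(x)=(-1)^{d+Nm(m+1)/2}\prod_{k=1}^N\Big(\frac{\sin\pi(x-\delta_k)}{\pi}\Big)^m .
\]
For an $m$-element subset $I\subset\{1,\dots,2m\}$ let $\bar I$ be its complement and $\epsilon_I$ the sign of the shuffle $(I,\bar I)$. We write $l_I=(l_i)_{i\in I}$, with the indices in increasing order.

\medskip
{\it Statement 4.} Put $l_j=x+2m-j-\lambda_{2m+1-j}$ for $j=1,\dots,2m$. Then for all $x$ and $\kappa$
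\begin{equation}\label{W}
\sum_I\epsilon_I\,\kappa^{N(m(x+m)-\deg l_I)}\,Q^-(l_I)\,Q^+(l_{\bar I})=\Theta(x)\,t^\lambda(x).
\end{equation}
All powers of $\kappa$ here are nonnegative integers.

\medskip
{\it Proof.} We may assume $\kappa\neq0$ and fix $\log\kappa$. For any $l\in x+\Z^{2m}$ put
\[
\cW(l)=\sum_I\epsilon_I\,\kappa^{-N\deg l_I}\,Q^-(l_I)\,Q^+(l_{\bar I}).
\]
This function is antisymmetric. By Statements 2 and 3 it satisfies (\ref{B}) in all $2m$ arguments. Let $w(x)$ be the left side of (\ref{W}) for $\lambda=\emptyset$, so that
\[
\cW_0(x):=\cW(x+2m-1,\dots,x)=\kappa^{-Nm(x+m)}\,w(x).
\]
The computation which gave (\ref{first}) now gives $\cW_0(x-1)=t_{2m}\cW_0(x)$, that is, $w(x-1)=(-1)^{mN}w(x)$. Hence $w/\Theta$ is periodic.

We find its value from (\ref{asym}), writing $l=x+n$. For $I=\{1,\dots,m\}$ we have $n_I=\rho+m$ and $n_{\bar I}=\rho$, and both characters equal $1$ at the unit matrix. The ratio $g_-(x,\rho+m)g_+(x,\rho)/\Theta(x)$ is rational and tends to $1$. For any other $I$, $\deg n_I$ is smaller and $\deg n_{\bar I}$ is larger, so that term is suppressed by at least $x^{-2N}$. Thus $w(x)f/\Theta(x)=f+O(1/x)$ for $f\in\cR$. Periodicity gives $w=\Theta$.

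For general $\lambda$ put $s=\lambda_1$, and write (\ref{B}) for one argument at the points $x-1,\dots,x-s$. These are $s$ linear equations, with commuting coefficients, for the values at $x-s,\dots,x+2m-1$. They are unitriangular in the first $s$ values, and so express these through the last $2m$. Doing this in every argument, we obtain $\cW(l)$ as $\cW_0(x)$ times the minor of the solution matrix on the rows $l_1,\dots,l_{2m}$.

By Jacobi's theorem this minor equals, up to a sign depending only on $\lambda$, the complementary minor of the matrix of the equations. The points complementary to $\{l_j\}$ are $x+\lambda_i'-i$, $i=1,\dots,s$. In the equation at $x-j$ the value at $x+\lambda'_i-i$ has the coefficient $(-1)^at_a(x-j+1)$ with $a=\lambda'_i-i+j$. Therefore $\cW(l)=\pm t^\lambda(x)\cW_0(x)$. For constant coefficients this identity is the dual Jacobi--Trudi formula, so the sign is plus. This is (\ref{W}). $\square$

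\medskip
For $m=1$ and $\lambda=(s)$ we get
\[
Q^-(x+1)Q^+(x-s)-\kappa^{N(s+1)}Q^-(x-s)Q^+(x+1)=\Theta(x)\,t^{(s)}(x).
\]
This is the main relation of \cite{Pronko}, equation (106) there, in a normalization where both operators are entire.

As an application, take the rectangle $\lambda=(s^m)$ and replace $x$ by $x+s$ in (\ref{W}). The term $I=\{1,\dots,m\}$ is $Q^-(x+s+m+\rho)Q^+(x+\rho)$, and all others are divisible by $\kappa^{N(s+1)}$. Applying (\ref{asym}) to $Q^-$, we find on $\cR$, in each order in $\kappa$ and for $x-\delta_k\notin\Z$,
\[
Q^+(x+\rho)=\lim_{s\to\infty}g_+(x+s,\rho)\,\det\big(t_{m-i+j}(x+s-j+1)\big)_{i,j=1}^s .
\]
So the series (\ref{Q}) is a semi-infinite determinant of transfer matrices. For $m=1$ it is Gutzwiller's tridiagonal determinant.

\section{Quantization Condition}

Let $\kappa>0$ and let $\Omega$ be the cone of positive definite Hermitian $m\times m$ matrices. The operators $D_{ab}$ act on smooth functions on $\Omega$ as complex combinations of the generators of $X\mapsto gXg^\dagger$. We now write $dY$ for the measure invariant under this action. On $\Omega^N$ the Hamiltonian $H$ is a Schr\"odinger operator with positive potential. We call a function on $\Omega^N$ tempered if it is bounded by a power of $S(X)=\sum_k\tr(X_k+X_k^{-1})$.

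\medskip
{\it Statement 5.} Let $\Psi\ne0$ be a smooth tempered function on $\Omega^N$ such that $t_a(x)\Psi=\tau_a(x)\Psi$ for all $a$ and $x$. Then for every $\theta<N\pi/2$ the scalar equation
\begin{equation}\label{scalar}
\sum_{a=0}^{2m}(-1)^{a(N+1)}\,\tau_a(x+1)\,q(x+a)=0
\end{equation}
has $m$ entire solutions which are $O(e^{-\theta|\Im x|})$ in every vertical strip and are linearly independent over the meromorphic functions of period $1$.

\medskip
For $m=1$ this is the condition of Pasquier and Gaudin, with an arbitrarily small loss in the exponent.

\medskip
{\it Proof.} We first build an antisymmetric solution in $m$ variables, and then extract from it $m$ solutions in one variable.

Let $t_a^\top$ be the transpose of $t_a$, obtained by reversing products and replacing $D$ by $-D$. It is the same for the invariant measures on $U(m)$ and on $\Omega$. Take $\delta=0$ and all $d$ in Statement 3. Polynomial functions are dense on $U(m)^N$, so (\ref{int}) gives
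\begin{equation}\label{kernel}
t_a(y)_X\,K_l(X,Y)=t_a^\top(y)_Y\,K_l(X,Y)
\end{equation}
for integer $l$, first for unitary $Y$ and then by analyticity for all $Y$. After division by $(\det h)^x$ both sides are polynomial in $x$, so (\ref{kernel}) holds for all $l=x+n$.

Fix $X$ with $\Psi(X)\neq0$, write $v_0=\sum_k\tr Y_kX_k^{-1}$, and put
\begin{equation}\label{F}
F(l)=\int_{\Omega^N}e^{-v_0-\kappa v_+}\,s_l(h_+)\,\Psi(Y)\,dY .
\end{equation}
The exponential is at most $e^{-cS(Y)}$ for some $c>0$. Hence $F(x+n)$ is entire in $x$, and integration by parts is justified by cutoffs $\chi(S/R)$ with $R\to\infty$. The kernel in (\ref{F}) is $K_l(X,-Y)$ up to the factor $e^{i\pi N\deg l}$. By Statement 1 and (\ref{kernel}), $F$ satisfies (\ref{scalar}) in each argument.

Let $P\Psi=p\Psi$ and $\hat F(l)=F(l)/\prod_i\Gamma(-l_i)^N$. We need two estimates. The substitution $Y\to cY$, $c>0$, gives
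\[
F(l)=c^{\,p-N\deg l}\int_{\Omega^N} e^{-cv_0-\kappa v_+/c}\,s_l(h_+)\,\Psi(Y)\,dY ,
\]
and this continues to $\Re c>0$. Take $|c|=1$ with $\arg c$ close to $\pm\pi/2$. By Stirling's formula, in every vertical strip
\begin{equation}\label{est1}
\hat F(x+n)=O(e^{\beta|\Im x|})\qquad\text{for every }\beta>0 .
\end{equation}
Next let $x=-\sigma\to-\infty$. The weight $e^{-v_0}(\det h_+)^x$ is a product of complex Wishart densities, with total mass $\text{const}\cdot\prod_{j=0}^{m-1}\Gamma(\sigma-j)^N$. Under the normalized measure $Y/\sigma$ tends to $X$ in probability, and every moment of $S(Y/\sigma)$ stays bounded. Since $\Psi$ and $s_n(h_+)$ are tempered and homogeneous,
\begin{equation}\label{est2}
\hat F(x+n)=c_0\,\sigma^p\big(s_n(1)+o(1)\big),\qquad c_0\neq0 .
\end{equation}

Now substitute $q(x)=\Gamma(-x)^Nu(x)$. Equation (\ref{scalar}) becomes
\[
\sum_a(-1)^a\frac{\tau_a(x+1)}{\big((x+1)\cdots(x+a)\big)^N}\,u(x+a)=0 ,
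\]
and by (\ref{tprop}) its coefficients tend to $(-1)^a\binom ma$ as $x\to\infty$. For the column $\mathbf u(x)=(u(x),\dots,u(x+2m-1))$ it reads $\mathbf u(x)=B(x)\mathbf u(x+1)$ with rational $B$. The matrix $B(\infty)$ has the eigenvalues $1$ and $0$, each of multiplicity $m$. The generalized eigenspace $V$ for the eigenvalue $1$ consists of the columns made from polynomials $u$ of degree less than $m$.

The values $\hat F(x+n)$ with $0\le n_i<2m$ form a vector $\mathbf F(x)\in\Lambda^m\C^{2m}$ such that $\mathbf F(x)=\Lambda^mB(x)\,\mathbf F(x+1)$. The numbers $s_n(1)$ are proportional to the Vandermonde determinant of $n$, so they are the Pl\"ucker coordinates of $V$. By (\ref{est2}), the direction of $\mathbf F(x)$ tends to $\Lambda^mV$ as $x\to-\infty$.

We shall contract $\mathbf F$ with slowly growing row solutions of the adjoint equation
\begin{equation}\label{adj}
\ell(x+1)=\ell(x)B(x).
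\end{equation}
Fix $0<\beta<1$. For real $x_0$ consider the Banach space of functions holomorphic in $\Re x<x_0$, with the norm $\sup|g(x)|e^{-\beta(|\Re x-x_0|+|\Im x|)}$. Put
\[
(\Sigma g)(x)=\frac1{2i}\int_{c-i\infty}^{c+i\infty}g(s)\,\big(\cot\pi(s-x)-\cot\pi(s-x_0)\big)\,ds ,
\]
where $c$ is chosen so that $\Re x$ and $x_0$ both lie in $(c,c+1)$. This function is holomorphic for $|\Re x-x_0|<1$ and vanishes at $x_0$. The residue theorem gives $(\Sigma g)(x+1)-(\Sigma g)(x)=g(x)$, which continues it to the left.

For $|\Re x-x_0|\le\frac12$ the contour can be kept at distance $\frac14$ from the poles. The kernel is then bounded, and decays at the rate $2\pi$ when $\Im s$ leaves the interval between $0$ and $\Im x$. The continuation to the left adds a geometric sum. So $\Sigma$ is bounded, with a norm depending only on $\beta$.

Given $\varepsilon>0$, rescale the Jordan bases of the two generalized eigenspaces and then take $x_0$ sufficiently negative. In this way we get $B(x)=\operatorname{diag}(1_m,0_m)+Z(x)$ with $\|Z(x)\|\le\varepsilon$ for $\Re x<x_0+1$. Split rows into halves, $\ell=(\ell',\ell'')$. For small $\varepsilon$, depending only on $\beta$, the contraction principle solves
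\[
\ell_i'=e_i+\Sigma\big((\ell_iZ)'\big),\qquad \ell_i''(x)=(\ell_iZ)''(x-1),\qquad i=1,\dots,m .
\]
The solutions are holomorphic for $\Re x<x_0+1$ and satisfy (\ref{adj}). Moreover $\ell_i(x_0)=(e_i,O(\varepsilon))$, uniformly in $x_0$. It follows that $\Delta(x)=\langle\ell_1\wedge\dots\wedge\ell_m,\mathbf F\rangle$ does not vanish at $x_0$ when $x_0$ is sufficiently negative.

Let $\mathbf u_j(x)$ be the contraction of $\mathbf F(x)$ with all $\ell_i(x)$, $i\neq j$. By (\ref{adj}), $\mathbf u_j(x)=B(x)\mathbf u_j(x+1)$. Also $\ell_i\mathbf u_j=\pm\delta_{ij}\Delta$, so these solutions are independent over periodic functions. By (\ref{est1}) they are $O(e^{m\beta|\Im x|})$ in vertical strips of the left half-plane. Their first components, multiplied by $\Gamma(-x)^N$, solve (\ref{scalar}) and have the required decay if $m\beta<N\pi/2-\theta$. Finally, the last coefficient of (\ref{scalar}) is a nonzero constant. So the equation continues these solutions to entire functions, and changes their bounds only by polynomial factors. $\square$

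\section{Discussion}

The two basic operators, their commutativity and their wronskian relations thus extend to all $m$, with spins replaced by arbitrary Young diagrams. Two operators suffice although the Baxter equation has order $2m$, because the character of the holonomy supplies all the minors of $m$ solutions at once. The Baxter equation comes from the Bloch solution (\ref{Bloch}), and commutativity and the wronskian then follow from the asymptotics (\ref{asym}).

We have proved only that the condition in Statement 5 is necessary. For $m=1$ the converse is obtained by separation of variables \cite{KL}. For $m>1$ both the converse and the multiplicities of the joint spectrum are left open here. It would also be useful to find explicit operators for the individual solutions whose determinants are $Q^+$ and $Q^-$, and to treat the chains on real symmetric and quaternionic matrices.

\end{document}
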